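\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{quest}[theorem]{Question}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\LL}{\mathcal L}
\newcommand{\II}{\mathcal I}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
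\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bs}{Bs}

\title{Smooth Limits of Stable Manifolds Beyond Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textbf{Keywords}: K\"ahler--Einstein metrics; smooth limits; Moishezon manifolds; semiampleness; nearby cycles; semismall maps.}
\thanks{\textbf{2020 Mathematics Subject Classification}: Primary 32G05; Secondary 32J18, 14E30, 32S30.}

\begin{document}

\begin{abstract}
Let $X_0$ be a smooth, possibly non-K\"ahler, limit of canonically polarized manifolds $X_t$ of dimension $n$. For $n\le5$ we prove that $K_{X_0}$ is semiample, and that $X_0$ is projective unless it carries a nonzero primitive algebraic class of degree four. In particular $X_0$ is projective when $h^{2,2}(X_t)\le h^{1,1}(X_t)$, which always holds for $n\le3$. In every dimension we prove that $K_{X_0}$ is semiample if the singular locus of the canonical model has dimension at most one, or at most two when $n$ is odd.
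\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{stable manifold} is a compact complex manifold with ample canonical bundle. By the theorems of Aubin and Yau, these are the compact manifolds that admit a K\"ahler--Einstein metric of negative scalar curvature. Throughout the paper,
\[
 \pi\colon\X\longrightarrow\Delta
\]
is a proper holomorphic submersion onto a disc, with connected $n$-dimensional fibers $X_t$ that are stable for $t\ne0$. We call $X_0$ a \emph{smooth limit of stable manifolds}. Such limits are the basic case of a problem of Yau.

\begin{quest}[{\cite[Chapter~IX, Problem~55]{SY}}]\label{q:yau}
Must a compact complex manifold be K\"ahler if one of its deformations is K\"ahler--Einstein with nonpositive scalar curvature?
\end{quest}

Mu-Lin Li \cite{Li} showed that $X_0$ is Moishezon of general type and that the stable base locus of $K_{X_0}$ contains no divisor. For $n\le3$ he proved that $K_{X_0}$ is semiample and $X_0$ is projective, and for each $n\ge4$ he constructed a non-K\"ahler $X_0$. The Ricci-flat case is treated in \cite{LiCY}.

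This leaves two problems for $n\ge4$. The first is whether $K_{X_0}$ is still semiample. Nefness of the canonical bundle is deformation invariant in projective families by Wi\'sniewski \cite{Wis}, and for K\"ahler morphisms by Li--Liu--Rao \cite{LLR}. Both proofs contract the canonical-negative curves, and no such contraction is available on a non-K\"ahler fiber. The corresponding statement for Fujiki's class $\mathcal C$ is a conjecture of Li--Rao--Wang \cite[Section~1.2]{LRW}. The second problem is to identify what obstructs projectivity. Our main theorem addresses both in dimensions four and five. Write $Y_0$ for the canonical model of $X_0$.

\begin{theorem}\label{thm:main}
Let $X_0$ be a smooth limit of stable manifolds of dimension $n\le5$.
\begin{enumerate}
\item $K_{X_0}$ is big and semiample. The canonical morphism $f\colon X_0\to Y_0$ is crepant and semismall.
\item If $X_0$ is not projective, it contains an irreducible subvariety $Z$ of codimension two such that $f(Z)$ has codimension four. The class $[Z]\in H^4(X_0,\Q)$ is nonzero and primitive with respect to $c_1(K_{X_0})$.
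\item If $h^{2,2}(X_t)\le h^{1,1}(X_t)$ for $t\ne0$, then $X_0$ is projective.
\end{enumerate}
\end{theorem}

The inequality in (3) holds for every projective manifold of dimension at most three, so the theorem contains \cite[Theorem~1.2]{Li}. The examples of \cite[Theorem~1.3]{Li} show that the exception in (2) occurs for both $n=4$ and $n=5$.

In arbitrary dimension we obtain semiampleness from a bound on the dimension of the singular locus of $Y_0$. Nothing is assumed about the type of the singularities.

\begin{theorem}\label{thm:sing}
Let $X_0$ be a smooth limit of stable manifolds of any dimension $n$. Suppose that $\dim\Sing Y_0\le1$, or that $n$ is odd and $\dim\Sing Y_0\le2$. Then $K_{X_0}$ is semiample, and $X_0\to Y_0$ is a crepant semismall resolution.
\end{theorem}

\begin{corollary}\label{cor:filling}
If $Y_0$ has isolated singularities, each of them has embedding dimension at least $\frac32n-1$. In particular, if $n\ge5$ and $Y_0$ has at worst isolated hypersurface singularities, then $X_0$ is a stable manifold.
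\end{corollary}

The corollary bears on the problem of filling in a degeneration with a smooth fiber, studied by Voisin \cite{Voisin} for Lefschetz degenerations and by Wang \cite{Wang} for threefolds. Here the filling is not required to be K\"ahler.

One would like to know that $K_{X_0}$ is semiample for every $n$, with no hypothesis on $Y_0$. We neither prove nor disprove this for $n\ge6$; Remark~\ref{rem:six} records where the argument stops.

We now outline the proofs. Suppose that the stable base locus $B$ of $K_{X_0}$ is nonempty. The graph of the relative canonical map carries $B$ to a subset $D\subset Y_0$, and carries $D$ back to a subset $\widehat D\supset B$. Li's dimension count \cite[Proposition~7.3]{Li} gives $\dim B+\dim D\ge n$. In the other direction, discrepancies give $\dim D\le n-3$. We compute the cohomology of $\widehat D$ from the nearby cycles on $Y_0$. This bounds $\dim\widehat D$ and shows that
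\[
 c_1(K_{X_0})^{\dim D+1}\big|_B=0 .
\]
Under the hypotheses of either theorem, the only surviving case is $\dim B=\dim D+1=\frac{n+1}2$. In this case $-K_{X_0}$ is big on a component of $B$. That does not yet contradict the displayed vanishing, because $-K_{X_0}$ need not be nef there.

The contradiction comes from the cohomology of pluricanonical bundles on thickenings of $B$ in $\X$. A depth argument shows that only the top degree can have maximal growth, and bigness shows that it does. The Euler characteristic therefore has maximal growth, which the vanishing above forbids. The principle that negativity is detected by the growth of higher cohomology appears, in the projective setting, in the work of de Fernex--K\"uronya--Lazarsfeld \cite{dFKL}.

For projectivity we use the fact that a contracted rational curve gains one deformation parameter from the total space and yet cannot leave $X_0$. This device is used in \cite{Wis,WW,LLR,Li}. Our treatment of two-dimensional fibers follows the approach of Wierzba--Wi\'sniewski \cite{WW} to symplectic fourfolds.

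Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:image}--\ref{sec:growth} establish the estimates in all dimensions, and Section~\ref{sec:semiample} deduces semiampleness. Section~\ref{sec:projective} studies the canonical morphism and completes the proofs.

\section{Preliminaries: the canonical model and its graph}\label{sec:prelim}

A \emph{modification} is a proper bimeromorphic morphism. A line bundle on an irreducible compact complex space is \emph{big} if its pullback to a resolution is big. The pullback of a line bundle under a surjective morphism is big if and only if the morphism is generically finite and the line bundle is big. We shrink $\Delta$ when convenient. In particular, relative Serre vanishing holds uniformly over $\Delta$.

\sub\section{The relative canonical model}

We use the following results of Li.

\begin{theorem}[{\cite[Propositions~3.1 and~5.2, Lemmas~3.2 and~5.3, Theorem~6.9]{Li}}]\label{thm:Li}
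The manifold $X_0$ is Moishezon and $K_{X_0}$ is big. Its canonical model $Y_0$ is projective with canonical singularities. Let $B$ be the stable base locus of $K_{X_0}$.
\begin{enumerate}
\item For $m$ sufficiently divisible and $\LL=\omega_{\X/\Delta}^{\otimes m}$, the algebra $\bigoplus_j\pi_*\LL^j$ is generated in degree one and commutes with base change. Its relative $\Proj$ is a flat projective family $g\colon\Y\to\Delta$ with normal total space and central fiber $Y_0$. The canonical map $\X\dashrightarrow\Y$ is an isomorphism over $\Delta\setminus\{0\}$.
\item If $p\colon W\to X_0$ and $q\colon W\to Y_0$ form a smooth projective common resolution, then $p^*K_{X_0}=q^*K_{Y_0}+F$, where $F$ is effective and $q$-exceptional and $\Supp F=p^{-1}(B)$.
\item $B=\Bs|mK_{X_0}|$, and $B$ contains no divisor of $X_0$.
\end{enumerate}
\end{theorem}

Canonical singularities are rational, hence Cohen--Macaulay \cite[Theorems~5.22 and~5.10]{KM}. Therefore $\Y$ is Cohen--Macaulay.

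Let $\II\subset\OO_\X$ be the relative base ideal of $\LL$; its zero set is $B$. The normalized blow-up $\Gamma$ of $\II$ has modifications
\[
 a\colon\Gamma\to\X,\qquad b\colon\Gamma\to\Y,
\]
and $(a,b)\colon\Gamma\to\X\times\Y$ is finite. Define an effective Cartier divisor $G$ and a line bundle $\mathcal H$ on $\Gamma$ by
\begin{equation}\label{eq:GH}
 \II\OO_\Gamma=\OO_\Gamma(-G),\qquad
 \mathcal H=b^*\OO_\Y(1)=a^*\LL\otimes\OO_\Gamma(-G).
\end{equation}
Thus $\Supp G=a^{-1}(B)$. Put
\[
 D=b(\Supp G)\subset Y_0,\qquad
 \widehat T=a\bigl(b^{-1}(T)\bigr)\subset X_0
 \quad\text{for a closed algebraic subset }T\subset Y_0 .
\]
Then $B\subset\widehat D$. Each component of $G$ has dimension $n$ and is finite over $B\times D$. Hence
\begin{equation}\label{eq:count}
 \dim B+\dim D\ge n\qquad\text{if }B\ne\varnothing .
\end{equation}

\subsection{Log discrepancies}

For a divisorial valuation $v$, let $A_M(v)$ be its log discrepancy on a model $M$. Theorem~\ref{thm:Li}(2) gives
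\begin{equation}\label{eq:discrepancy}
 A_{Y_0}(v)=A_{X_0}(v)+v(F),
\end{equation}
where $v(F)\ge0$, and $v(F)>0$ exactly when the center of $v$ on $X_0$ lies in $B$. If $M$ is smooth at the generic point of the center, then $A_M(v)$ is an integer and is at least the codimension of the center. Equality holds for the valuation obtained by blowing up the center.

\subsection{Negativity of exceptional divisors}

The next statement is an analytic form of Graf's big negativity lemma \cite{Graf}, which is also applied to smooth limits in \cite[Lemma~4.1]{LiCY}.

\begin{lemma}\label{lem:negativity}
Let $\rho\colon M'\to M$ be a modification of normal irreducible complex spaces of dimension $N$. Let $E\ne0$ be an effective Cartier divisor on $M'$ with $\dim\rho(E)\le d\le N-2$. Then some fiber of $\rho$ contains an irreducible compact subvariety $V\subset\Supp E$ such that $\dim V\ge N-1-d$ and $\OO(-E)|_V$ is big.
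\end{lemma}

\begin{proof}
Replace $M$ by a small neighborhood of a point of $\rho(E)$. By Hironaka's Chow lemma \cite{Hironaka}, $\rho$ is dominated by the normalized blow-up $r\colon M''\to M$ of a coherent ideal. The pullback of this ideal defines an effective Cartier divisor $\Theta$ with $-\Theta$ relatively ample.

Let $E''$ be the pullback of $E$. Its components are $r$-exceptional, so they lie in $\Supp\Theta$. Take the least rational number $\lambda>0$ such that $R=\lambda\Theta-E''$ is effective. Some component $S$ of $E''$ is not contained in $\Supp R$. Let $V''$ be an irreducible component of a fiber of $S\to\rho(E)$ that is not contained in $\Supp R$. Then $V''$ is projective, $\dim V''\ge N-1-d$, and
\[
 -E''|_{V''}=-\lambda\Theta|_{V''}+R|_{V''}
\]
is big. So $V''\to M'$ is generically finite onto its image, and this image is the required $V$.
\end{proof}

\section{The image of the base locus}\label{sec:image}

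We first check that $D$ depends only on the central fiber.

\begin{lemma}\label{lem:D}
$D=q(\Supp F)$. In particular $\dim D\le n-2$.
\end{lemma}

\begin{proof}
Let $\Gamma_0\subset\Gamma$ be the closure of $X_0\setminus B$. The support of the central fiber of $\Gamma$ is $\Gamma_0\cup\Supp G$. Both $\Gamma_0$ and $W$ map onto the graph of $X_0\dashrightarrow Y_0$, so
\[
 q(\Supp F)=b(\Gamma_0\cap\Supp G)\subset D .
\]
Conversely, let $y\in D$. The fiber $b^{-1}(y)$ is connected because $\Y$ is normal. It is covered by the closed sets $\Gamma_0$ and $\Supp G$ and meets both, so it meets their intersection.
\end{proof}

\begin{proposition}\label{prop:D}
Suppose that $B\ne\varnothing$.
\begin{enumerate}
\item If an irreducible component $D_1$ of $D$ is not contained in $\Sing Y_0$, then $\dim D_1<\dim B$.
\item $\dim D\le n-3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y'\to Y_0$ be a projective birational morphism with $Y'$ normal. Choose $W$ so that it admits a morphism $q'\colon W\to Y'$, and put $D'=q'(\Supp F)$. We use the following observation twice.
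\begin{itemize}
\item[$(*)$] If $\phi\colon X_0\dashrightarrow Y'$ is a local isomorphism at $x\notin B$, then $\phi(x)\notin D'$.
\end{itemize}
Indeed, $p(q'^{-1}(\phi(x)))$ is connected and has $x$ as an isolated point. So it equals $\{x\}$ and misses $B$.

(1) Take $Y'=Y_0$, so that $D'=D$. Let $v$ be the valuation obtained by blowing up $D_1$, and let $Z$ be its center on $X_0$. If $Z\not\subset B$, then near a general point $x\in Z$ the map $\phi$ is a crepant morphism that sends $x$ to a smooth point of $Y_0$ lying on $D_1$. Its Jacobian does not vanish at $x$, contrary to $(*)$. Hence $Z\subset B$, and \eqref{eq:discrepancy} gives
\[
 \codim Z\le A_{X_0}(v)<A_{Y_0}(v)=\codim D_1 .
\]

(2) Suppose that $\dim D=n-2$. Let $Y'\to Y_0$ be a crepant projective modification with terminal singularities \cite[Corollary~1.4.3]{BCHM}. Then $Y'$ is smooth in codimension two \cite[Corollary~5.18]{KM}. The components of $F$ have $A_{Y'}=A_{Y_0}>1$, so they are $q'$-exceptional. Thus $D'$ has a component $D_1'$ of dimension $n-2$ that is generically finite over $Y_0$. Blowing up $D_1'$ gives a valuation $v$ with $A_{Y_0}(v)=2$. Let $Z$ be its center on $X_0$.

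If $Z\subset B$, then $A_{X_0}(v)=1$. So $Z$ is a divisor, contrary to Theorem~\ref{thm:Li}(3).

Hence $Z\not\subset B$ and $A_{X_0}(v)=2$. Then $\dim Z=n-2$, and the morphism $X_0\setminus B\to Y_0$ is generically finite on $Z$. Suppose that $\phi$ were undefined at the general point of $Z$. Its normalized graph would then have an exceptional prime divisor $P$ dominating $Z$. Over $X_0\setminus B$ this graph is finite over $(X_0\setminus B)\times_{Y_0}Y'$, so $P$ would map onto a divisor of $Y'$. This gives the contradiction $1=A_{Y_0}(P)\ge A_{X_0}(P)\ge2$.

Therefore $\phi$ is a crepant morphism near a general point of $Z$, and it sends that point to a smooth point of $Y'$ lying on $D_1'$. This again contradicts $(*)$.
\end{proof}

\section{Nearby cycles on the two models}\label{sec:nearby}

Let $\psi=R\psi_g\Q_\Y$ be the nearby-cycle complex on $Y_0$. Since $\Y\setminus Y_0$ is smooth, $\psi[n]$ is perverse \cite[Section~5.5]{dCM09}. In particular
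\begin{equation}\label{eq:support}
 \dim\Supp\mathcal H^i(\psi)\le n-i .
\end{equation}
For $i>0$ this support lies in $\Sing Y_0$, because $g$ is a submersion at the smooth points of $Y_0$. We set $\dim\varnothing=-\infty$.

\begin{proposition}\label{prop:nearby}
Let $T\subset Y_0$ be a nonempty closed algebraic subset containing $D$. Then
\begin{gather}
 2\dim\widehat T\le\max\bigl\{2\dim T,\ n+\dim(T\cap\Sing Y_0)\bigr\}\le n+\dim T,\label{eq:hat}\\
 c_1(K_{X_0})^{\dim T+1}\big|_{\widehat T}=0\quad\text{in }H^*(\widehat T,\Q).\label{eq:nilpotent}
\end{gather}
\end{proposition}

\begin{proof}
Let $\Psi$ be the nearby-cycle complex of $\Q_\Gamma$. Nearby cycles commute with proper direct images and depend only on the family over the punctured disc. As $\pi$ is a submersion, we obtain
\[
 Ra_*\Psi=\Q_{X_0},\qquad Rb_*\Psi=\psi .
\]
The set $b^{-1}(T)$ contains $a^{-1}(B)$, and $a$ is an isomorphism over $\X\setminus B$. Hence $b^{-1}(T)=a^{-1}(\widehat T)$, and proper base change gives
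\begin{equation}\label{eq:comparison}
 H^j(\widehat T,\Q)\simeq H^j\bigl(b^{-1}(T),\Psi\bigr)\simeq H^j(T,\psi).
\end{equation}
These isomorphisms are compatible with restriction from $H^j(X_0,\Q)\simeq H^j(X_t,\Q)\simeq H^j(Y_0,\psi)$.

Consider the spectral sequence $H^k(T,\mathcal H^i(\psi))\Rightarrow H^{k+i}(T,\psi)$, and put $e_i=\dim(T\cap\Supp\mathcal H^i(\psi))$. A nonzero term has $k\le2e_i$. For $i=0$ this gives $k\le2\dim T$. For $i>0$ it gives, by \eqref{eq:support},
\[
 k+i\le(e_i+i)+e_i\le n+\dim(T\cap\Sing Y_0).
\]
The compact analytic set $\widehat T$ has nonzero cohomology in degree $2\dim\widehat T$. So \eqref{eq:hat} follows from \eqref{eq:comparison}.

A power of $c_1(K_{X_0})$ corresponds to the same power of $c_1(K_{X_t})$. The latter is the image of that power of $\frac1mc_1(\OO_{Y_0}(1))$ under $\Q_{Y_0}\to\psi$. Thus, under \eqref{eq:comparison}, the class in \eqref{eq:nilpotent} comes from $H^{2\dim T+2}(T,\Q)=0$.
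\end{proof}

\section{Cohomology of thickenings of the base locus}\label{sec:growth}

\subsection{Growth in top degree}

The following lemma requires neither nefness nor projectivity.

\begin{lemma}\label{lem:growth}
Let $M$ be a complex manifold of dimension $N$, let $L$ be a line bundle on $M$, and let $V\subset M$ be an irreducible compact subvariety of dimension $e$, where $0<e<N$. Assume that $L^{-1}|_V$ is big. For $j\ge1$ let $\II_j\subset\OO_M$ be a coherent ideal whose zero set is compact of dimension $e$, and whose sections vanish to order at least $j$ at the general points of $V$. Then
\[
 \limsup_{j\to\infty}\ j^{-N}\,h^e\bigl(M,L^j\otimes\OO_M/\II_j\bigr)>0 .
\]
\end{lemma}

\begin{proof}
The variety $V$ is Moishezon. We apply embedded resolution, and then Moishezon's theorem \cite{Moishezon} that a Moishezon manifold becomes projective after blow-ups with smooth centers, performing all blow-ups in the ambient manifold. This makes the strict transform $V'$ of $V$ smooth and projective. By Kodaira's lemma, the pullback of $L^{-r}$ to $V'$ equals $A\otimes\OO(E_0)$ for some $r\ge1$, some ample $A$, and some effective divisor $E_0$.

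Blow up the ambient manifold once more, along the subscheme $E_0$. In local coordinates $(x,y)$, write $V'=\{y=0\}$ and $E_0=\{y=0,\ \epsilon(x)=0\}$. The strict transform of $V'$ is $\{y'=0\}$ in the smooth chart $y=\epsilon y'$, where the exceptional divisor is $\{\epsilon=0\}$. Altogether we obtain a modification $\mu\colon M'\to M$ that is an isomorphism over the general point of $V$, with $M'$ smooth along $V'$, and an effective Cartier divisor $E\not\supset V'$ such that
\[
 P:=\mu^*L^r\otimes\OO_{M'}(E)\quad\text{satisfies}\quad P|_{V'}=A^{-1}.
\]

Let $V_k\subset M'$ be defined by the $k$-th power of the ideal of $V'$. For $j=ri$ and $1\le k\le j$, pullback and multiplication by the section of $iE$ give a map
\[
 L^j\otimes\OO_M/\II_j\longrightarrow\mu_*\bigl(P^i|_{V_k}\bigr).
\]
Its kernel has support of dimension at most $e$, and its cokernel has support of dimension less than $e$. So it is surjective on $H^e$. Since $V'\to V$ is birational, $R^l\mu_*(P^i|_{V_k})$ has support of dimension less than $e-l$ for $l>0$. The Leray spectral sequence therefore gives
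\begin{equation}\label{eq:reduce}
 h^e\bigl(M,L^j\otimes\OO_M/\II_j\bigr)\ge h^e(V_k,P^i).
\end{equation}

Let $\mathcal N$ be the normal bundle of $V'$, of rank $c=N-e$. Choose $u\ge1$ so that $\mathcal N\otimes A^u$ is globally generated, and put $k=\lfloor i/2u\rfloor$. The sheaf $P^i|_{V_k}$ has a filtration with quotients $\Sym^l\mathcal N^*\otimes A^{-i}$, for $0\le l<k$. Their Serre duals are
\[
 \mathcal F_l=\omega_{V'}\otimes\Sym^l(\mathcal N\otimes A^u)\otimes A^{i-ul},
 \qquad i-ul\ge i/2 .
\]
For large $i$, the bundle $A^{i-ul}\otimes\det(\mathcal N\otimes A^u)^{-1}$ is ample for all these $l$. By Griffiths' vanishing theorem \cite[Section~7.3.A]{Laz}, the $\mathcal F_l$ then have no higher cohomology. Moreover $\mathcal N\otimes A^u$ contains $\OO_{V'}^{\oplus c}$ as a subsheaf. Hence, for some $\delta>0$ and all large $i$,
\[
 h^e(V_k,P^i)=\sum_{l<k}h^0(\mathcal F_l)
 \ge\sum_{l<k}\binom{l+c-1}{c-1}h^0\bigl(\omega_{V'}\otimes A^{i-ul}\bigr)
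 \ge\delta\,i^{c+e}.
\]
Together with \eqref{eq:reduce}, this proves the lemma.
\end{proof}

\subsection{The Euler characteristic}

\begin{proposition}\label{prop:middle}
If $B\ne\varnothing$, then $2\dim D\ge n$ or $2\dim\widehat D\ge n+2$.
\end{proposition}

\begin{proof}
Put $d=\dim D$, and suppose that $2d\le n-1$ and $2\dim\widehat D\le n+1$. By \eqref{eq:count},
\[
 n=2d+1,\qquad \dim B=\dim\widehat D=d+1=:e .
\]
Thus $\widehat D$ has codimension $e$ in $\X$, and $D$ has codimension $e+1$ in $\Y$. Set
\[
 \II_j=a_*\OO_\Gamma(-jG),\qquad \mathcal Q_j=\LL^j\otimes\OO_\X/\II_j .
\]
The ideal $\II_j$ is the integral closure of $\II^j$, and $\mathcal Q_j$ is supported on $B$. Below, $j$ is large.

\smallskip\noindent
\emph{Step 1: $H^i(\X,\LL^j)=0$ for $0<i<e$.}
The canonical map restricts to a modification $\phi\colon\X\setminus\widehat D\to\Y\setminus D$, with $\LL=\phi^*\OO_\Y(1)$ there. Its central fiber $\phi_0$ is a resolution of $Y_0\setminus D$, which has rational singularities. Thus $R^i\phi_{0*}\OO=0$ for $i>0$. It follows that multiplication by $t$ is surjective on $R^i\phi_*\OO$. This coherent sheaf is supported in $\{t=0\}$, so it vanishes by Nakayama's lemma. Consequently
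\[
 H^i(\X\setminus\widehat D,\LL^j)=H^i\bigl(\Y\setminus D,\OO_\Y(j)\bigr).
\]

On a Cohen--Macaulay complex space, the local cohomology of a line bundle along an analytic set of codimension $c$ vanishes in degrees less than $c$ \cite[Chapter~II, Section~3]{BS}. So restriction to the complement is bijective on $H^i$ for $i\le c-2$ and injective for $i=c-1$. For $0<i\le e-1$ we obtain
\[
 H^i(\X,\LL^j)\hookrightarrow H^i\bigl(\Y\setminus D,\OO_\Y(j)\bigr)
 =H^i\bigl(\Y,\OO_\Y(j)\bigr)=0 .
\]

\smallskip\noindent
\emph{Step 2: $h^i(\mathcal Q_j)=O(j^n)$ for $i<e$.}
Since $-G$ is $a$-ample, there is $k_0$ such that $R^ia_*\OO_\Gamma(-kG)=0$ for $i>0$ and $k\ge k_0$. By \eqref{eq:GH} and Serre vanishing on $\Y$,
\[
 H^i(\X,\LL^j\otimes\II_j)=H^i(\Gamma,\mathcal H^j)
 =H^0\bigl(\Y,R^ib_*\OO_\Gamma\otimes\OO_\Y(j)\bigr).
\]
For $i>0$ this space has dimension $O(j^n)$, since $R^ib_*\OO_\Gamma$ is a fixed coherent sheaf supported in $Y_0$. Every global section of $\LL^j$ is a section of $\LL^j\otimes\II_j$, by Theorem~\ref{thm:Li}(1). Together with Step~1, the long exact sequence now gives injections
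\[
 H^i(\mathcal Q_j)\hookrightarrow H^{i+1}(\X,\LL^j\otimes\II_j)\qquad(0\le i<e).
\]

\smallskip\noindent
\emph{Step 3: $\chi(\mathcal Q_j)=O(j^n)$.}
We have $\chi(\mathcal Q_j)=\sum_{k=0}^{j-1}\chi(\LL^j\otimes\II_k/\II_{k+1})$. Each of the terms with $k<k_0$ is $O(j^e)$. For $k\ge k_0$,
\[
 \chi(\LL^j\otimes\II_k/\II_{k+1})=\chi\bigl(G,a^*\LL^{j-k}\otimes\mathcal H^k\bigr).
\]
By Riemann--Roch on the $n$-dimensional Moishezon space $G$, the right side is a polynomial in $(j,k)$ of degree at most $n$. Its part of degree $n$ is
\[
 \frac1{n!}\bigl((j-k)\,c_1(a^*\LL)+k\,c_1(\mathcal H)\bigr)^n\cdot[G].
\]
On $\Supp G$ we have $c_1(\mathcal H)^{d+1}=0$, because $\dim D=d$. We also have $c_1(a^*\LL)^{d+1}=0$ there, by \eqref{eq:nilpotent} with $T=D$. Since $n=2d+1$, the part of degree $n$ vanishes. Summing over $k$ proves the claim.

\smallskip\noindent
\emph{Step 4: conclusion.}
As $\dim B=e$, Steps 2 and 3 give $h^e(\mathcal Q_j)=O(j^n)$.

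Apply Lemma~\ref{lem:negativity} to $b$ and $G$. It gives a subvariety of $\Supp G$, of dimension at least $n-d=e$, on which $\mathcal H$ is trivial and $-G$ is big. By \eqref{eq:GH}, $a^*\LL^{-1}$ is big on it. Its image under $a$ is therefore a subvariety $V\subset B$ of dimension $e$ with $\LL^{-1}|_V$ big. Powers of the ideal of a submanifold are integrally closed, so the sections of $\II_j$ vanish to order at least $j$ along the smooth locus of $V$. Lemma~\ref{lem:growth}, with $N=n+1$, yields $\limsup j^{-n-1}h^e(\mathcal Q_j)>0$. This is a contradiction.
\end{proof}

\section{The canonical bundle of the central fiber is semiample}\label{sec:semiample}

\begin{theorem}\label{thm:semiample}
Put $s=1$ if $n$ is even and $s=2$ if $n$ is odd. If $n\le5$, or if $\dim\Sing Y_0\le s$, then $B=\varnothing$.
\end{theorem}

\begin{proof}
Suppose that $B\ne\varnothing$, and write $d=\dim D$ and $\beta=\dim\widehat D$. We show that $2d<n$ and $2\beta\le n+1$, which contradicts Proposition~\ref{prop:middle}.

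Let $n\le5$. Proposition~\ref{prop:D}(2) gives $2d\le2n-6<n$. By \eqref{eq:hat} we have $2\beta\le n+d\le2n-3$. Hence $2\beta\le2n-4\le n+1$.

Now let $n\ge6$ and $\dim\Sing Y_0\le s$. As $n+s$ is odd and $s\le2$, \eqref{eq:hat} gives
\[
 2\beta\le\max\{2d,\ n+1\}.
\]
If $d\le s$, then $2d\le4<n$, and so $2\beta\le n+1$. If $d>s$, a component of $D$ of dimension $d$ is not contained in $\Sing Y_0$. Proposition~\ref{prop:D}(1) then gives $d<\dim B\le\beta$. Hence $2\beta\le n+1$ and $2d\le n-1$.
\end{proof}

\begin{remark}\label{rem:six}
For $n=6$, Propositions~\ref{prop:D} and~\ref{prop:nearby} give $\dim D\le3$ and $\dim\widehat D\le4$. By Proposition~\ref{prop:middle}, a limit whose canonical bundle is not semiample must attain one of these two bounds. If $\dim D=3$, the Euler characteristic in Step~3 may have maximal growth. If $\dim\widehat D=4$, two cohomological degrees may have maximal growth and cancel. Our argument excludes neither possibility.
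\end{remark}

\section{The canonical morphism and projectivity}\label{sec:projective}

In this section we assume that $B=\varnothing$. Then $\Gamma=\X$ and $F=0$, so the canonical map is a crepant resolution $f\colon X_0\to Y_0$. We regard $X_0$ as a proper algebraic space. Until Section~\ref{subsec:five}, the dimension $n$ is arbitrary.

\subsection{Semismallness and primitive classes}

For projective morphisms, the nonvanishing in the next statement is part of the theory of de Cataldo--Migliorini \cite{dCM02}.

\begin{proposition}\label{prop:semismall}
The morphism $f$ is semismall: every irreducible subvariety $Z\subset X_0$ of codimension $k$ satisfies $\dim f(Z)\ge n-2k$. If equality holds, then $[Z]\in H^{2k}(X_0,\Q)$ is nonzero and $c_1(K_{X_0})^{n-2k+1}\cdot[Z]=0$.
\end{proposition}

\begin{proof}
The inequality is \eqref{eq:hat} for $T=f(Z)$. Suppose that equality holds. The class $c_1(K_{X_0})^{n-2k+1}$ is pulled back from $Y_0$, so it vanishes on $Z$.

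To see that $[Z]\ne0$, let $S\subset Y_0$ be the intersection of $n-2k$ general very ample divisors. Then $M=f^{-1}(S)$ is a smooth Moishezon space of dimension $2k$, and $M\to S$ is semismall. The restriction of $[Z]$ to $M$ is the class of a nonzero effective $k$-cycle supported on $f^{-1}(\Sigma)$, where $\Sigma=S\cap f(Z)$ is finite.

By semismallness, $\mathcal P=Rf_*\Q_M[2k]$ is perverse. It is a direct summand of the corresponding direct image from a smooth projective modification of $M$. By the decomposition theorem it is therefore semisimple. Write $\mathcal P=\mathcal P_\Sigma\oplus\mathcal P'$, where $\mathcal P_\Sigma$ collects the simple summands supported on $\Sigma$. Then $H^0_\Sigma(S,\mathcal P')=0$, so the map
\[
 H_{2k}\bigl(f^{-1}(\Sigma),\Q\bigr)=H^0_\Sigma(S,\mathcal P)
 \longrightarrow H^0(S,\mathcal P)=H^{2k}(M,\Q)
\]
is injective. The $k$-dimensional components of $f^{-1}(\Sigma)$ form a basis of the left side. Hence $[Z]|_M\ne0$.
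\end{proof}

\begin{proof}[Proofs of Theorem~\ref{thm:sing} and Corollary~\ref{cor:filling}]
The theorem follows from Theorem~\ref{thm:semiample} and Proposition~\ref{prop:semismall}.

For the corollary, embed a neighborhood of a singular point $y$ in $\C^{n+r}$. Since $f$ is crepant, it is an isomorphism over the smooth locus of $Y_0$. The fiber $f^{-1}(y)$ is connected of positive dimension, so $f$ is an immersion at none of its points. Thus, over a neighborhood of $y$, this fiber is the locus where the $(n+r)\times n$ Jacobian matrix of $f$ has rank less than $n$. Such a locus has codimension at most $r+1$. Semismallness gives $n-r-1\le n/2$, that is, $n+r\ge\frac32n-1$.

For $n\ge5$ this excludes $r=1$. In the situation of the last assertion, $Y_0$ is therefore smooth and $X_0\simeq Y_0$.
\end{proof}

\subsection{Contracted rational curves}

The fibers of a projective resolution of a variety with canonical singularities are rationally chain connected \cite[Corollary~1.6]{HM}. By passing to a projective modification of $X_0$, we see that the same holds for every birational morphism from $X_0$ to such a variety.

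The following estimate is \cite[Lemma~7.6]{Li} in dimension three.

\begin{lemma}\label{lem:deform}
Let $u\colon\PP^1\to X_0$ be the normalization of a rational curve contracted by $f$. There is an irreducible germ of $\Hom(\PP^1,X_0)$ at $[u]$, of dimension at least $n+1$, whose members are birational onto curves contracted by $f$.
\end{lemma}

\begin{proof}
We have $\deg u^*K_\X=0$. So $\Hom(\PP^1,\X)$ has dimension at least $\chi(u^*T_\X)=n+1$ at $[u]$; see \cite[Lemma~5.1]{LLR} for the analytic setting. Nearby maps are birational onto their images and have canonical degree zero. Since $K_{X_t}$ is ample for $t\ne0$, they lie in $X_0$. Since $K_{Y_0}$ is ample, they are contracted by $f$.
\end{proof}

Let
\[
 \Lambda=\{y\in Y_0:\dim f^{-1}(y)\ge2\}.
\]
This set is closed, and $\dim\Lambda\le n-4$ by Proposition~\ref{prop:semismall}. Fix a smooth projective modification $p\colon W\to X_0$ and a general very ample divisor $A$ on $W$, and put $L=p_*A$. Then
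\begin{equation}\label{eq:L}
 p^*L=A+R,\qquad R\ge0\ \text{ and $R$ is $p$-exceptional}.
\end{equation}

\begin{lemma}\label{lem:L}
The divisor $L$ is $f$-ample over $Y_0\setminus\Lambda$. In particular, $X_0$ is projective if $\Lambda=\varnothing$.
\end{lemma}

\begin{proof}
Let $C$ be a component of a one-dimensional fiber. It is rational, by rational chain connectedness. The nearby maps supplied by Lemma~\ref{lem:deform} also lie in one-dimensional fibers, and those in any one fiber form a set of dimension at most three. They therefore lie over at least $n-2$ parameters in $Y_0$, and sweep out a set of dimension at least $n-1$. Since $p(\Exc p)$ has codimension at least two, some deformation $C'$ of $C$ is not contained in it. By \eqref{eq:L}, $L\cdot C=L\cdot C'>0$.

Thus $L$ is ample on every fiber over $Y_0\setminus\Lambda$, and hence relatively ample there \cite[Tag~0D3A]{Stacks}.
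\end{proof}

\begin{lemma}\label{lem:surface}
Assume that all fibers of $f$ have dimension at most two. Let $\Pi$ be an irreducible surface in a fiber, and let $x$ be a smooth point of $\Pi$ lying on a rational curve in $\Pi$. Then some rational curve in $\Pi$ through $x$ has normalization $u$ with $\dim_{[u]}\Hom(\PP^1,\Pi)\le5$.
\end{lemma}

\begin{proof}
We have $R^2f_*\OO_{X_0}=0$ because $Y_0$ has rational singularities, and $R^3f_*$ vanishes on coherent sheaves. Hence $H^2(\Pi,\OO_\Pi)=0$, and the same vanishing holds on the normalization $\Pi^\nu$. A normal Moishezon surface with $H^2(\OO)=0$ is projective \cite{Brenton}.

Fix a polarization on $\Pi^\nu$, and let $u$ normalize a rational curve of least degree through $x$. Arrange that $u(0)=x$ and that $u(\infty)$ is another smooth point of $\Pi$. Suppose that $\Hom(\PP^1,\Pi)$ has an irreducible germ of dimension at least six at $[u]$. After normalizing this germ, we can lift its maps to $\Pi^\nu$. Fixing the images of $0$ and $\infty$ imposes four equations and leaves at least two parameters. Only one of these comes from reparametrization. By bend-and-break \cite[Proposition~3.2]{Debarre}, there is a rational curve of smaller degree through $x$. This contradicts the choice of $u$.
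\end{proof}

\subsection{Projectivity in dimension at most five}\label{subsec:five}

For $n=5$, an isolated two-dimensional fiber does not give a primitive class by Proposition~\ref{prop:semismall}. We must show that such fibers do not obstruct projectivity.

\begin{proposition}\label{prop:five}
If $n=5$ and $\Lambda$ is finite, then $X_0$ is projective.
\end{proposition}

\begin{proof}
By semismallness, all fibers of $f$ have dimension at most two. Choose a rational $0<\epsilon<1$ so small that $K_W-p^*K_{X_0}-\epsilon R$ has positive coefficient along every $p$-exceptional prime divisor. Then
\[
 K_W+\epsilon A=p^*(K_{X_0}+\epsilon L)+(K_W-p^*K_{X_0}-\epsilon R).
\]
By \cite[Theorem~1.2]{BCHM}, the klt pair $(W,\epsilon A)$ has a log canonical model over $Y_0$. The displayed identity shows that it is
\[
 Y'=\Proj_{Y_0}\bigoplus_{k\ge0}f_*\OO_{X_0}(kL),
\]
and that the birational contraction $W\dashrightarrow Y'$ contracts every $p$-exceptional divisor. By Lemma~\ref{lem:L}, the map $h\colon X_0\dashrightarrow Y'$ is an isomorphism over $Y_0\setminus\Lambda$. Since $f^{-1}(\Lambda)$ contains no divisor, $h$ is an isomorphism in codimension one.

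It follows that $Y'\to Y_0$ is crepant and that $A_{Y'}=A_{X_0}$. So $Y'$ is terminal, hence smooth in codimension two. Every valuation centered over $\Lambda$ has $A_{X_0}\ge3$, whereas blowing up a subvariety of codimension two in $Y'$ gives log discrepancy two. Therefore the fibers of $Y'$ over $\Lambda$ also have dimension at most two. We now show that $h$ is an isomorphism.

Suppose first that $h$ is not a morphism. For $k$ sufficiently divisible, the normalized graph of $h$ is the normalized blow-up of the relative base ideal of $kL$. The pullback of this ideal defines a Cartier divisor $E\ne0$ lying over $\Lambda$, and $\OO(E)$ agrees with the pullback of $\OO(kL)$ on the fibers over $Y'$. Apply Lemma~\ref{lem:negativity} with $N=5$ and $d=2$. Projecting to $X_0$, we obtain a surface $\Pi\subset f^{-1}(\Lambda)$ on which $-L$ is big.

Let $x\in\Pi$ be general. Then $f^{-1}(\Lambda)$ coincides with $\Pi$ near $x$, and $L$ has negative degree on every curve in $\Pi$ through $x$. By rational chain connectedness, one of these curves is rational. Choose $u$ as in Lemma~\ref{lem:surface}. The deformations of $u$ given by Lemma~\ref{lem:deform} are contracted by $f$ and are $L$-negative, so they lie in $f^{-1}(\Lambda)$. They pass near $x$, so they lie in $\Pi$. They depend on at least six parameters, contrary to Lemma~\ref{lem:surface}.

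Thus $h$ is a morphism. A curve contracted by $f$ is contracted by $h$ exactly when it is $L$-trivial. Suppose that $\Exc h$ has an irreducible component $\Pi$; then $\dim\Pi\le2$. Through a general point $x\in\Pi$ there passes a rational curve contracted by $h$, and this curve lies in $\Pi$. If $\Pi$ is a surface contracted to a point, choose the curve as in Lemma~\ref{lem:surface}.

Lemma~\ref{lem:deform} gives a family of at least six dimensions of maps near its normalization. These maps are contracted by $h$ and pass near $x$, so they lie in $\Pi$. If $\Pi$ is a surface contracted to a point, this contradicts Lemma~\ref{lem:surface}. Otherwise the fibers of $h|_\Pi$ are curves and $\dim h(\Pi)\le1$, so such maps depend on at most four parameters. This is again a contradiction. Hence $X_0\simeq Y'$, and $X_0$ is projective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assertion (1) follows from Theorems~\ref{thm:Li} and~\ref{thm:semiample} and Proposition~\ref{prop:semismall}.

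Suppose that $X_0$ is not projective. By Lemma~\ref{lem:L} and Proposition~\ref{prop:five}, we have $n\in\{4,5\}$ and $\dim\Lambda=n-4$. So $f^{-1}(\Lambda)$ has a component $Z$ of dimension $n-2$ with $\dim f(Z)=n-4$. By Proposition~\ref{prop:semismall}, $[Z]\ne0$ and $c_1(K_{X_0})^{n-3}\cdot[Z]=0$. This proves (2).

For (3), keep this $Z$ and put $\kappa=c_1(K_{X_0})$. The class $\kappa$ corresponds to an ample class on $X_t$, so it satisfies the hard Lefschetz theorem. In particular, multiplication by $\kappa^{n-2}$ is injective on $H^2(X_0,\C)$. It follows that $\kappa\cdot H^{1,1}(X_0)$ is a subspace of $H^{2,2}(X_0)$ of dimension $h^{1,1}(X_0)$ that does not contain $[Z]$. Here we use the Hodge decomposition of the Moishezon manifold $X_0$. All fibers of $\pi$ have such a decomposition, so their Hodge numbers are constant by semicontinuity. Hence $h^{2,2}(X_t)>h^{1,1}(X_t)$, which proves (3).
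\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} C. B\u{a}nic\u{a} and O. St\u{a}n\u{a}\c{s}il\u{a}, \emph{Algebraic Methods in the Global Theory of Complex Spaces}, Wiley, 1976.

\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem{Brenton} L. Brenton, \emph{Some algebraicity criteria for singular surfaces}, Invent. Math. \textbf{41} (1977), 129--147.

\bibitem{dCM02} M. A. de Cataldo and L. Migliorini, \emph{The hard Lefschetz theorem and the topology of semismall maps}, Ann. Sci. \'Ecole Norm. Sup. \textbf{35} (2002), 759--772.

\bibitem{dCM09} M. A. de Cataldo and L. Migliorini, \emph{The decomposition theorem, perverse sheaves and the topology of algebraic maps}, Bull. Amer. Math. Soc. \textbf{46} (2009), 535--633.

\bibitem{Debarre} O. Debarre, \emph{Higher-Dimensional Algebraic Geometry}, Springer, 2001.

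\bibitem{dFKL} T. de Fernex, A. K\"uronya and R. Lazarsfeld, \emph{Higher cohomology of divisors on a projective variety}, Math. Ann. \textbf{337} (2007), 443--455.

\bibitem{Graf} P. Graf, \emph{Bogomolov--Sommese vanishing on log canonical pairs}, J. Reine Angew. Math. \textbf{702} (2015), 109--142.

\bibitem{HM} C. Hacon and J. McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. \textbf{138} (2007), 119--136.

\bibitem{Hironaka} H. Hironaka, \emph{Flattening theorem in complex-analytic geometry}, Amer. J. Math. \textbf{97} (1975), 503--547.

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge University Press, 1998.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.

\bibitem{Li} M.-L. Li, \emph{Smooth limits of stable manifolds}, arXiv:2610.23457.

\bibitem{LiCY} M.-L. Li, \emph{Smooth limits of compact K\"ahler manifolds with vanishing first Chern class, II}, arXiv:2611.35598.

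\bibitem{LLR} M.-L. Li, X.-L. Liu and S. Rao, \emph{Deformation invariance of canonical nefness in smooth K\"ahler morphisms}, arXiv:2609.14435.

\bibitem{LRW} M.-L. Li, S. Rao and K. Wang, \emph{Deformation of nef adjoint canonical line bundles}, arXiv:2510.23967.

\bibitem{Moishezon} B. Moishezon, \emph{On $n$-dimensional compact varieties with $n$ algebraically independent meromorphic functions I--III}, Amer. Math. Soc. Transl. (2) \textbf{63} (1967), 51--177.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Lectures on Differential Geometry}, International Press, 1994.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem{Voisin} C. Voisin, \emph{D\'eg\'en\'erations de Lefschetz et variations de structures de Hodge}, J. Differential Geom. \textbf{31} (1990), 527--534.

\bibitem{Wang} C.-L. Wang, \emph{Topology of Birational Manifolds and Applications to Degenerations}, Ph.D. thesis, Harvard University, 1998.

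\bibitem{WW} J. Wierzba and J. A. Wi\'sniewski, \emph{Small contractions of symplectic 4-folds}, Duke Math. J. \textbf{120} (2003), 65--95.

\bibitem{Wis} J. A. Wi\'sniewski, \emph{On deformation of nef values}, Duke Math. J. \textbf{64} (1991), 325--332.

\end{thebibliography}

\end{document}
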